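\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\renewcommand{\theproposition}{S\arabic{proposition}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\thedefinition}{S\arabic{definition}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\title{A Single Cubic Moment in Time-Delay Coordinates\\
for Unique Dynamical System Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Botvinick-Greenhouse, Martin, and Yang proved that, for almost every observable,
two dynamical systems with the same invariant measure in time-delay coordinates
are topologically conjugate. They also proved that several observables and an
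initial condition identify the dynamics uniquely. Their arguments rest on the
fractal embedding theorems of Takens and Whitney type. We prove both results in
half a page, with no embedding theorem. The average of $y(t)^2\,y(t+\tau)$ is a
cubic polynomial in the observable $y$, and this polynomial determines the
invariant measure and the dynamics on its support. Two different systems
therefore have different averages for almost every $y$. One observable and two
delay coordinates suffice, and no condition on dimension, periodic points, or
initial data is needed.
\end{abstract}

\noindent\textit{Introduction.}---
Trajectories of a chaotic system are hard to compare, since small errors grow
quickly. Long-time statistics are more stable, and they have long been used to
measure the distance between time series~\cite{MM}. However, the invariant
measure in state coordinates does not determine the dynamics. All rotations of a
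circle, for example, preserve arc length.

Botvinick-Greenhouse, Martin, and Yang~\cite{BMY} showed that invariant measures
in \textbf{time-delay coordinates} overcome this obstacle; see also~\cite{BG}.
Their proof embeds both systems by the fractal Takens theorem of Sauer, Yorke,
and Casdagli~\cite{Takens,SYC}, and reads a conjugacy off one additional delay
coordinate. To pass from conjugacy to equality, they use the fractal Whitney
theorem and follow a trajectory that equidistributes. Embedding theorems also
underlie later work on recovering maps from finitely many densities~\cite{BY}.
In a related direction, Wieck-Sosa and Shalizi~\cite{WS} identify parametric
models from random features of a delay vector, assuming that the parameter is
determined by the distribution of that vector.

In this work, we show that (1)~for almost every observable, a \textbf{single
cubic moment} distinguishes two given systems, and (2)~both theorems
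of~\cite{BMY} follow at once, with weaker hypotheses. The proof uses two bump
functions and the fact that a cubic has at most three roots. We know of no
earlier proof of these theorems that avoids embedding theory.

The ingredients are classical. Third-order correlations of the kind used here
were proposed as tests of time reversibility by Pomeau~\cite{Pomeau} and by
Ramsey and Rothman~\cite{RR}. Showing that a property is generic by exhibiting a
nonzero polynomial is a standard device, and one-dimensional probes go back to
Hunt, Sauer, and Yorke~\cite{HSY}. Our contribution is to observe that this
moment, as a function of the observable, determines the system, so that it can
replace the embedding.

\medskip
\noindent\textit{State-coordinate invariant measures.}---
Fix an open set $U\subseteq\R^n$. By a \emph{system} we mean a pair $(T,\mu)$,
where $T:U\to U$ is continuous and $\mu$ is a Borel probability measure on $U$
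with compact support and $T\#\mu=\mu$. Here $\#$ denotes the pushforward. Two
systems $(T,\mu)$ and $(S,\nu)$ \emph{coincide} if $\mu=\nu$ and $T=S$ on
$\supp(\mu)$.

\medskip
\noindent\textit{Delay-coordinate invariant measures.}---
For an observable $y\in C^1(U,\R)$ and an integer $k\ge1$, we follow the
notation of~\cite{BMY} and write
\[
\Psi^{(k)}_{(y,T)}:=\big(y,\;y\circ T,\;\dots,\;y\circ T^{k-1}\big),
\qquad
\hat\mu^{(k)}_{(y,T)}:=\Psi^{(k)}_{(y,T)}\#\mu .
\]
We do not require $\Psi^{(k)}_{(y,T)}$ to be injective. For $k\ge 2$, we use only
one moment of this measure:
\begin{equation}\label{eq:moment}
M_{T,\mu}(y):=\int_U y^2\,(y\circ T)\,d\mu
=\int_{\R^k}u_1^2\,u_2\;d\hat\mu^{(k)}_{(y,T)}(u).
\end{equation}

\medskip
\noindent\textit{Theoretical Results.}---
As in~\cite{BMY}, the two systems are fixed first, and ``almost every'' is meant
in the sense of prevalence. The definition and all proofs are in the
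supplemental materials (\textbf{SM}).

\begin{theorem}\label{thm:main}
Let $(T,\mu)$ and $(S,\nu)$ be systems on $U$. There is an open and prevalent
set $\mathcal Y\subseteq C^1(U,\R)$ such that, for every $y\in\mathcal Y$,
\[
M_{T,\mu}(y)=M_{S,\nu}(y)
\quad\Longrightarrow\quad
\mu=\nu\ \text{ and }\ T=S\text{ on }\supp(\mu).
\]
\end{theorem}

The idea is to treat the observable as the variable. If $f$ and $g$ are bump
functions with disjoint supports, then the coefficient of $t$ in
$M_{T,\mu}(f+tg)$ is $\int f^2\,(g\circ T)\,d\mu$. This number detects whether
$T$ carries mass from the first bump to the second. Different systems thus give
different cubics, and different cubics agree only on a negligible set. The
complete proof is in Section~\ref{sec:proofmain} of the \textbf{SM}.

The first consequence contains Theorem~1 and Corollary~1 of~\cite{BMY}.

\begin{corollary}\label{cor:conj}
Let $(T,\mu)$ and $(S,\nu)$ be systems on $U$, and let $m\ge1$. For almost every
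$y\in C^1(U,\R)$, the equality
$\hat\mu^{(m+1)}_{(y,T)}=\hat\nu^{(m+1)}_{(y,S)}$ implies that the systems
coincide. In particular, it implies that $T|_{\supp(\mu)}$ and $S|_{\supp(\nu)}$
are topologically conjugate, and that $\nu$ is $S$-ergodic if $\mu$ is
$T$-ergodic.
\end{corollary}

The second contains Theorem~2 of~\cite{BMY}. It needs no initial condition and
uses only the first observable.

\begin{corollary}\label{cor:unique}
Let $(T,\mu)$ and $(S,\mu)$ be systems on $U$, and let $m\ge1$. For almost every
$Y=(y_1,\dots,y_m)\in C^1(U,\R^m)$, the equality
$\hat\mu^{(m+1)}_{(y_1,T)}=\hat\mu^{(m+1)}_{(y_1,S)}$ implies that $T=S$ on
$\supp(\mu)$.
\end{corollary}

For an illustration, let $T_\alpha$ be the rotation by $\alpha$ and let $\mu$ be
the uniform measure on the unit circle. The observable $\cos\theta$ gives
$T_\alpha$ and $T_{-\alpha}$ the same delay-coordinate measures in every
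dimension. On the other hand,
\[
M_{T_\alpha,\mu}(\cos\theta+t\sin2\theta)=\tfrac t2\,\sin\alpha\,(\cos\alpha-1),
\]
so every $t\neq0$ separates the two rotations whenever they are distinct.

\medskip
\noindent\textit{Conclusion.}---
Reconstructing a state requires the observable to separate all pairs of points,
which is why Takens' theorem involves dimensions and periodic orbits. Telling
two given systems apart requires only one number to be nonzero. The moment
\eqref{eq:moment} supplies such a number, and the identification theorems
of~\cite{BMY} follow from it.

\begin{thebibliography}{99}
\bibitem{MM} R.~Moeckel and B.~Murray, Measuring the distance between time
series, Physica D \textbf{102}, 187 (1997).
\bibitem{BMY} J.~Botvinick-Greenhouse, R.~Martin, and Y.~Yang, Invariant
measures in time-delay coordinates for unique dynamical system identification,
arXiv:2412.00589.
\bibitem{BG} J.~Botvinick-Greenhouse, Invariant measures for data-driven
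dynamical system identification: analysis and application, arXiv:2502.05204.
\bibitem{Takens} F.~Takens, Detecting strange attractors in turbulence, Lecture
Notes in Math. \textbf{898}, 366 (1981).
\bibitem{SYC} T.~Sauer, J.~A.~Yorke, and M.~Casdagli, Embedology, J.~Stat.\
Phys. \textbf{65}, 579 (1991).
\bibitem{BY} J.~Botvinick-Greenhouse and Y.~Yang, On the unique recovery of
transport maps and vector fields from finite measure-valued data,
arXiv:2604.07671.
\bibitem{WS} M.~Wieck-Sosa and C.~R.~Shalizi, Dynamic models with $p$ parameters
are identified by $2p+1$ random features, arXiv:2607.16035.
\bibitem{Pomeau} Y.~Pomeau, Sym\'etrie des fluctuations dans le renversement du
temps, J.~Physique \textbf{43}, 859 (1982).
\bibitem{RR} J.~B.~Ramsey and P.~Rothman, Time irreversibility and business
cycle asymmetry, J.~Money Credit Bank. \textbf{28}, 1 (1996).
\bibitem{HSY} B.~R.~Hunt, T.~Sauer, and J.~A.~Yorke, Prevalence: a
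translation-invariant ``almost every'' on infinite-dimensional spaces, Bull.\
Amer.\ Math.\ Soc. \textbf{27}, 217 (1992).
\bibitem{BGS} K.~Bara\'nski, Y.~Gutman, and A.~\'Spiewak, A probabilistic Takens
theorem, Nonlinearity \textbf{33}, 4940 (2020); arXiv:1811.05959.
\end{thebibliography}

\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\huge Supplemental Materials}\end{center}

\section{Introduction}
Section~\ref{sec:background} fixes the meaning of ``almost every.''
Section~\ref{sec:results} compares our statements with those of~\cite{BMY} and
proves them. The proof of the main theorems consists of
Sections~\ref{sec:proofmain} and~\ref{sec:proofcor}.
Section~\ref{sec:proofsupp} is independent of these and covers a side remark
of~\cite{BMY} about supports.

\section{Background and Preliminaries}\label{sec:background}
A point lies in $\supp(\mu)$ exactly when all its neighborhoods have positive
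measure. For a system $(T,\mu)$, the closed set $T^{-1}(\supp(\mu))$ has full
measure, so $T$ maps $\supp(\mu)$ into itself.

We give $C^1(U,\R^\ell)$ the topology of locally uniform convergence of
functions and their first derivatives. We use the same notion of prevalence
as~\cite{BMY}.

\begin{definition}[Prevalence \cite{HSY,SYC}]
A Borel set $\mathcal Y\subseteq C^1(U,\R^\ell)$ is \emph{prevalent} if there is
a finite-dimensional subspace $E$, called a \emph{probe}, with the following
property: for every $y\in C^1(U,\R^\ell)$, we have $y+e\in\mathcal Y$ for
Lebesgue-almost every $e\in E$. A statement holds for \emph{almost every} $y$ if
it holds on a prevalent set.
\end{definition}

Since $e$ may be taken arbitrarily small, prevalent sets are dense.

\section{Main Theoretical Results}\label{sec:results}

\subsection{Statements}
The full statements in the supplement of~\cite{BMY} concern two systems and an
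integer $m$ that satisfy the following additional hypotheses.
\begin{enumerate}
\item[(H1)] $T$ and $S$ are diffeomorphisms of $U$.
\item[(H2)] $m$ exceeds twice the box-counting dimension of each support.
\item[(H3)] For each map and each $p\le m$, the $p$-periodic points in the
corresponding support form a set of box-counting dimension less than $p/2$, and
the derivative of the $p$-th iterate at these points has distinct eigenvalues.
\end{enumerate}

Theorem~1 of~\cite{BMY} asserts under (H1)--(H3) that, for almost every $y$,
the equality $\hat\mu^{(m+1)}_{(y,T)}=\hat\nu^{(m+1)}_{(y,S)}$ implies conjugacy
on the supports. Since (H2) forces $m\ge1$, this is a special case of
Corollary~\ref{cor:conj}.

Theorem~2 of~\cite{BMY} has the conclusion of Corollary~\ref{cor:unique}. Besides
(H1)--(H3) and $\nu=\mu$, it assumes that the delay-coordinate measures agree
for each of $y_1,\dots,y_m$. It also assumes that some $x^*\in\supp(\mu)$ in the
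basin of $\mu$ under $T$ satisfies $T^k(x^*)=S^k(x^*)$ for $1\le k\le m-1$. It is
therefore a special case of Corollary~\ref{cor:unique}.

A remark in~\cite{BMY} adds that, in their Theorem~1, it is enough for the two
delay-coordinate measures to have the same support. Supports do not determine
moments, so we prove this variant separately.

\begin{proposition}\label{prop:supp}
Let $(T,\mu)$ and $(S,\nu)$ be systems with $T$ and $S$ injective and $C^1$, and
let $m\ge1$. For each system, assume that the support has Hausdorff dimension
less than $m+1$ and that, for $1\le p\le m$, its points of least period $p$ form
a set of Hausdorff dimension less than $p$. Then, for almost every
$y\in C^1(U,\R)$, the equality
$\supp\big(\hat\mu^{(m+1)}_{(y,T)}\big)=\supp\big(\hat\nu^{(m+1)}_{(y,S)}\big)$
implies that $\supp(\mu)=\supp(\nu)$ and that $T=S$ on this set.
\end{proposition}

Hausdorff dimension never exceeds the lower box-counting dimension, so these
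assumptions follow from (H1)--(H3).

\subsection{Discussion}
Both here and in~\cite{BMY}, the prevalent set depends on the two systems. This
is unavoidable, even under (H1)--(H3). Take $U=\R^2$, $T(x_1,x_2)=(x_1,2x_2)$,
and $\mu=\delta_0$. If $\nabla y(0)\ne0$, the implicit function theorem gives
$b\neq0$ with $y(b)=y(0)$. Let $S$ be a linear map with eigenvalues $1$ and $2$
that fixes $b$, and let $\nu=(\delta_0+\delta_b)/2$. Then (H1)--(H3) hold for
every $m\ge1$ and the delay-coordinate measures agree, but one support has one
point and the other has two. An observable that yields conjugacy for every
competitor $(S,\nu)$ must therefore satisfy $\nabla y(0)=0$. Such observables
are not dense, hence not prevalent.

The two proofs describe the good observables differently. The proof
in~\cite{BMY} gives a conjugacy whenever the measures agree and both
$m$-dimensional delay maps are injective on the supports, a condition on each
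system separately. Ours uses a single polynomial inequality attached to the
pair, and says nothing about the observables that violate it. Neither
description is part of the theorems being proved.

Finally, moments of degree less than three would not suffice. If $T$ is a
homeomorphism, invariance gives
$\int y\,(y\circ T^k)\,d\mu=\int y\,(y\circ T^{-k})\,d\mu$. Thus $(T,\mu)$ and
$(T^{-1},\mu)$ have the same delay-coordinate moments of degree at most two, for
every $y$.

\subsection{Proof of Main Results}

\subsubsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\begin{proof}
Set $P:=M_{T,\mu}-M_{S,\nu}$. We distinguish two cases.

\smallskip
\emph{Case 1: $P(e)\neq0$ for some $e\in C^1(U,\R)$.}
Let $\mathcal Y:=\{y:P(y)\ne0\}$. This set is open, since $P$ is continuous under
uniform convergence on the compact set $\supp(\mu)\cup\supp(\nu)$. For every
$y$, the function $t\mapsto P(y+te)$ is a cubic polynomial with leading
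coefficient $P(e)\neq 0$, so it has at most three roots. Hence $\mathcal Y$ is
prevalent, with probe $\R e$. For $y\in\mathcal Y$ the two moments differ, so
the implication holds.

\smallskip
\emph{Case 2: $P$ vanishes identically.}
We show that the systems coincide, so that $\mathcal Y:=C^1(U,\R)$ works. For
all $f,g\in C^1(U,\R)$, the coefficient of $t$ in $P(f+tg)$ is zero:
\begin{equation}\label{eq:polar}
\int\big[f^2\,(g\circ T)+2fg\,(f\circ T)\big]\,d\mu
=\int\big[f^2\,(g\circ S)+2fg\,(f\circ S)\big]\,d\nu .
\end{equation}
With $f\equiv1$, invariance turns \eqref{eq:polar} into
$3\int g\,d\mu=3\int g\,d\nu$. As $g$ is arbitrary, $\mu=\nu$.

Suppose that $T(x)\neq S(x)$ for some $x\in\supp(\mu)$. One of these two points
differs from $x$, and by symmetry we may assume $T(x)\ne x$. Choose a smooth
$g\ge0$ that equals $1$ at $T(x)$ and vanishes near $x$ and near $S(x)$. Then
$g$ and $g\circ S$ both vanish on a neighborhood of $x$. Choose a smooth $f$
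supported in this neighborhood, with $f(x)=1$. Now $fg=0$ and
$f^2\,(g\circ S)=0$, so \eqref{eq:polar} reduces to
\[
\int f^2\,(g\circ T)\,d\mu=0 .
\]
But the integrand is continuous, nonnegative, and equal to $1$ at the point
$x\in\supp(\mu)$, so the integral is positive. This contradiction shows that
$T=S$ on $\supp(\mu)$.
\end{proof}

\subsubsection{Proof of Corollaries~\ref{cor:conj} and~\ref{cor:unique}}
\label{sec:proofcor}

\begin{proof}
Let $\mathcal Y$ be the set in Theorem~\ref{thm:main}, and let $E$ be a probe
for it. Since $m+1\ge2$, equal delay-coordinate measures have equal moments
\eqref{eq:moment}. For $y\in\mathcal Y$, the systems then coincide, and the
identity is a conjugacy. Ergodicity transfers because it depends only on the
measure and on the values of the map almost everywhere. This proves
Corollary~\ref{cor:conj}. For Corollary~\ref{cor:unique}, apply the same
argument to $y_1$. The set $\{Y:y_1\in\mathcal Y\}$ is open and prevalent, with
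probe $E\times\{0\}^{m-1}$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:supp}}\label{sec:proofsupp}
Here we separate one delay vector of the first system from all delay vectors of
the second. The polynomial probe comes from~\cite{SYC}, and counting dimensions
with one point held fixed is the idea behind the probabilistic Takens theorem
of~\cite{BGS}. No result of either paper is used.

\begin{proof}
Write $K=\supp(\mu)$ and $L=\supp(\nu)$. By continuity and compactness, the
supports of the delay-coordinate measures are $\Psi^{(m+1)}_{(y,T)}(K)$ and
$\Psi^{(m+1)}_{(y,S)}(L)$. If $T|_K$ and $S|_L$ have the same graph, there is
nothing to prove. Otherwise, by symmetry, there is $x\in K$ such that
$(x,T(x))\neq(z,S(z))$ for all $z\in L$. Let $\mathcal N$ be the set of $y$ for
which some $z\in L$ solves
\begin{equation}\label{eq:match}
y(S^k(z))=y(T^k(x)),\qquad 0\le k\le m .
\end{equation}
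The set $\mathcal N$ is closed because $L$ is compact, and the two supports
differ for $y\notin\mathcal N$.

Let $E$ be the space of polynomials of degree at most $2m+1$. Its elements take
arbitrary values on any $2m+2$ distinct points, by Lagrange interpolation in a
linear coordinate that separates them. Fix $y$, and call $e\in E$ \emph{bad at
$z$} if \eqref{eq:match} holds with $y+e$ in place of $y$. It suffices to show
that almost no $e$ is bad at any point of $L$.

Put $O=\{x,T(x),\dots,T^m(x)\}$, and let $Z_0$ be the set of $z\in L$ for which
one of $z,S(z),\dots,S^m(z)$ lies in $O$. This set is finite because $S$ is
injective. For each $z\in Z_0$, we have $z\ne x$ or $S(z)\ne T(x)$, so the
equation with $k=0$ or $k=1$ confines the bad $e$ to an affine hyperplane.

For $1\le p\le m+1$, let $Z_p$ be the set of $z\in L\setminus Z_0$ with exactly
$p$ distinct points among $z,S(z),\dots,S^m(z)$. By injectivity these points are
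$z,\dots,S^{p-1}(z)$, and $z$ has least period $p$ if $p\le m$. Hence
$\dim_H Z_p<p$. Also, $Z_p$ is a difference of two compact sets, so it is
$\sigma$-compact.

Given $z_0\in Z_p$, choose $e_0,\dots,e_{p-1}\in E$ that vanish on $O$ and
satisfy $e_j(S^k(z_0))=\delta_{jk}$ for $0\le j,k<p$. The matrix $A(z)$ with
entries $A_{kj}(z)=e_j(S^k(z))$ is invertible on an open neighborhood $W$ of
$z_0$. Write $e=e'+\sum_j a_je_j$, with $e'$ in a fixed complement of the span of
the $e_j$. If $e$ is bad at $z\in W$, then
\[
a=A(z)^{-1}\Big((y+e')(T^k(x))-(y+e')(S^k(z))\Big)_{0\le k<p}.
\]
For fixed $e'$, the right side is a $C^1$ function of $z$. It maps $W\cap Z_p$ to
a set of Hausdorff dimension less than $p$, which is null in $\R^p$. The set of
$e$ that are bad at some point of $W\cap Z_p$ is the projection of a
$\sigma$-compact set, so it is measurable, and it is null by Fubini's theorem.
Countably many such $W$ cover $Z_p$, and $L=Z_0\cup\dots\cup Z_{m+1}$. Hence the
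complement of $\mathcal N$ is prevalent, with probe $E$.
\end{proof}

\end{document}
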